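# Hopfion canonical quantization beyond the rigid body approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the canonically quantized Hopfion energy over all fields of a given charge $Q$, with no symmetry assumed. A topological bound on the moment of inertia shows that this energy is bounded below exactly when the Skyrme coupling reaches a critical value $\kappa_c(Q)\sim\kappa_*|Q|^{-1/2}$. At the standard coupling the charge one sector collapses, while no sector with $|Q|\ge6$ does. In the massive model the shift of the level with isospin $k$ has the exact order $(k^2-\frac14)/(|Q|^{3/4}+|k|)$. We also prove that quantum deformed Hopfions exist for $Q=1$ above the critical coupling, and for infinitely many higher charges.

## 1. Introduction

Topological solitons have served as models of particles since the work of Skyrme [1]. In the Faddeev–Skyrme model they are closed, linked or knotted strings, labelled by the Hopf invariant $Q$ [2–4]. Their mass is at least a constant times $|Q|^{3/4}$ [5]. Lin and Yang showed that this power is optimal and that static minimizers exist for infinitely many charges [6].

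Quantum states of Hopfions are usually obtained by treating the soliton as a rigid rotor [3,7]. If the collective coordinate and its velocity are regarded as noncommuting already in the Lagrangian, as proposed for Skyrmions in [8], a further negative term appears in the mass. For Skyrmions and baby Skyrmions the resulting functional has been varied numerically within a radial ansatz, and a loss of stability at critical parameter values was reported in the planar case [9].

Acus, Halavanau, Norvaišas and Shnir applied this scheme to axially symmetric Hopfions [10]. They found the correction $\Delta M=-1/(8\Lambda)$, where $\Lambda$ is the moment of inertia, and evaluated it on the classical solutions with $Q=1,2$. They left open both the minimization of the full quantum energy and the treatment of higher charges. Later, the deformation of *classically* isospinning Hopfions was studied numerically [11,12]. It was also remarked in [11] that the method of [6] should give existence at fixed small frequency. Neither study includes the negative term.

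Here we treat the minimization problem of [10] for arbitrary charge. The difficulty is that $-1/(8\Lambda)$ and the Skyrme term diverge at the same rate when the soliton shrinks. The known energy bounds [5,13] cannot decide which one prevails, because $\Lambda$ contains the gradient of only one component of the field. We prove that this single gradient, together with the Skyrme term, controls $Q$. From this we obtain the critical coupling (14)–(15), the law (19) for the spectrum, and the existence statements (I) and (II) of Section 4.

## 2. The model

We use the normalization of [10],

$$
\mathcal L=\frac1{32\pi^2}\Big(\partial_\mu\phi\cdot\partial^\mu\phi-\frac\kappa4(\phi\cdot\partial_\mu\phi\times\partial_\nu\phi)^2-\mu^2(1-\phi_3^2)\Big),
$$

where $|\phi|=1$ and the vacuum is $\phi_\infty=(0,0,1)$. We measure lengths in units of $\sqrt\kappa$ and put $\nu=\mu\sqrt\kappa$. With $B^i=\frac12\varepsilon^{ijk}\phi\cdot\partial_j\phi\times\partial_k\phi$, define

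$$
E_2=\frac1{32\pi^2}\int|\nabla\phi|^2,\qquad E_4=\frac1{64\pi^2}\int|B|^2,
$$

$$
E_0=\frac1{32\pi^2}\int(1-\phi_3^2),\qquad D=\frac1{32\pi^2}\int|\nabla\phi_3|^2 .
$$

The static mass is $\sqrt\kappa\,M$ and the moment of inertia for isorotations about $\phi_\infty$ is $\kappa^{3/2}\Lambda$, where

$$
M=E_2+E_4+\nu^2E_0,\qquad \Lambda=2E_0+D. \tag{1}
$$

The reduced formulas of [10] correspond to $\kappa=1$. Under $\phi(x)\to\phi(x/\lambda)$ the integrals $E_2,D,E_4,E_0$ acquire the factors $\lambda,\lambda,\lambda^{-1},\lambda^3$.

The configuration space $X$ consists of the unit vector fields with $\phi-\phi_\infty\in H^1(\mathbb R^3)$ and $B\in L^2$. Let

$$
K(b,b')=\int b\cdot\operatorname{curl}(-\Delta)^{-1}b'
$$

be the helicity form. It is symmetric, and it is bounded on $L^{3/2}$ by the Hardy–Littlewood–Sobolev inequality. We rely on three known results.

* For $\phi\in X$ the field $B$ is divergence free, and $Q=K(B,B)/16\pi^2$ is an integer [6,14].
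* Every divergence-free $b\in L^{3/2}(\mathbb R^3)$ satisfies
$$
2(2\pi^2)^{1/3}|K(b,b)|\le\|b\|_{3/2}^2. \tag{2}
$$
This is the sharp curl–Sobolev inequality of Wang and Zhang [15], transferred from $S^3$ by conformal invariance.
* Every $u\in H^1(\mathbb R^3)$ satisfies the sharp Sobolev inequality [16],
$$
\tfrac34(2\pi^2)^{2/3}\|u\|_6^2\le\|\nabla u\|_2^2. \tag{3}
$$

The sharpness of (2) matters only for our numerical constants and for statement (I). The older constant of [17] gives the same scaling laws.

Throughout, $Q\ne0$. We write $X_Q$ for the sector of charge $Q$ and $m(Q)=\inf_{X_Q}M$. A spatial reflection exchanges $X_Q$ and $X_{-Q}$.

We need two families of test fields. The first follows [6]. For each $l\ge1$ there is a map $S^2\to S^2$ of degree $l$ which fixes $\phi_\infty$ and has Lipschitz constant $O(\sqrt l)$: wrap each of $l$ disjoint discs of radius of order $l^{-1/2}$ once around the sphere. Composition with this map multiplies the Hopf charge by $l^2$. Every positive integer $r$ is a sum of four squares. Using four disjoint balls, we therefore obtain fields $\xi_r$ with

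$$
Q(\xi_r)=r,\qquad \xi_r=\phi_\infty\ \text{ for }|x|\ge\tfrac12,\qquad|\nabla\xi_r|\le Cr^{1/4}. \tag{4}
$$

Dilating by $r^{1/4}$ gives $m(Q)\le a|Q|^{3/4}$, with a constant $a=a(\nu)\ge1$.

The second family is axially symmetric. In cylindrical coordinates $(\rho,\varphi,z)$ put

$$
\rho=y+\sqrt{y^2-1}\cos\vartheta,\qquad z=\sqrt{y^2-1}\sin\vartheta,\qquad y\ge1.
$$

Then $y=(1+\rho^2+z^2)/2\rho$ and $\partial(\rho,z)/\partial(y,\vartheta)=\rho$. Hence $d^3x=\rho^2\,dy\,d\vartheta\,d\varphi$ and

$$
|\nabla y|^2=\frac{y^2-1}{\rho^2},\qquad|\nabla y\times\nabla\vartheta|=\frac1\rho,\qquad|\nabla\vartheta|^2=\frac{(\partial_y\rho)^2+(\partial_yz)^2}{\rho^2}.
$$

Take

$$
\phi_3=1-u(y),\qquad\phi_1+i\phi_2=\sqrt{u(2-u)}\,e^{i(n\varphi-\vartheta)}, \tag{5}
$$

with $u(1)=2$ and $u(\infty)=0$. This field has $|Q|=n$. The averages of $\rho^{-2}$ and $\rho^2$ over $\vartheta$ are $y$ and $(3y^2-1)/2$, so

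$$
\begin{aligned}
E_4&=\frac1{16}\int_1^\infty\big[n^2(y^3-y)+1\big]u'^2\,dy,\\
D&=\frac18\int_1^\infty(y^2-1)u'^2\,dy,\\
E_0&=\frac1{16}\int_1^\infty(3y^2-1)\,u(2-u)\,dy,\\
E_2&=\frac18\int_1^\infty\Big[\frac{(y^2-1)u'^2}{u(2-u)}+u(2-u)\Big(n^2+1+\frac{y^2}{y^2-1}\Big)\Big]dy .
\end{aligned}
$$

We choose $u=2y^{-p}\chi(y/Y)^2$, where $\chi$ is a smooth decreasing cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $Y>1$ the field (5) is then smooth and equals $\phi_\infty$ outside a compact set.

Now let $Y\to\infty$ and use dominated convergence. For $p=2$ and $n=1$,

$$
E_4\to\frac9{20},\qquad D\to\frac4{15},\qquad E_4D\to\frac3{25}. \tag{6}
$$

For $p=4$ the limits are

$$
E_4=\frac{n^2}6+\frac49,\quad D=\frac{16}{63},\quad E_0=\frac{58}{105},\quad E_2=2-\frac\pi2+\frac{2(n^2+1)}{21}+\frac4{15}.
$$

Thus for $n=1,2$ there is an axially symmetric field of charge $n$ with

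$$
E_4D<0.16\,n,\qquad E_4E_2<0.74\,n^{3/2},\qquad E_4^3E_0<0.13\,n^3. \tag{7}
$$

## 3. Quantization. Moment of inertia and critical coupling

We first check that the Hamiltonian of [10] does not depend on axial symmetry. Write $\Phi=\phi^a\sigma_a$, $\tau=\sigma_3/2$ and $I=\kappa^{3/2}\Lambda$. Set $U=A\Phi A^\dagger$ with $A=e^{iq\tau}$. The prescription is $[\dot q,q]=-i/I$ and $\dot A=\frac12\{\dot q,\partial_qA\}$. It gives

$$
A^\dagger\dot A=i\tau\dot q+\frac i{8I},\qquad\dot U=A\,i\dot q[\tau,\Phi]\,A^\dagger .
$$

Both kinetic terms, $\operatorname{Tr}\dot U^2$ and $\operatorname{Tr}[\dot U,\partial_iU]^2$, have the form $\operatorname{Tr}(A\dot q^2Z^2A^\dagger)$, with $Z$ a traceless $2\times2$ matrix independent of $q$. The matrix $Z^2$ is a multiple of the identity, and

$$
\tfrac12\operatorname{Tr}A\dot q^2A^\dagger=\tfrac12\operatorname{Tr}(\dot q-\tau/I)^2=\dot q^2+\frac1{4I^2}.
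$$

Hence $L=\frac12I\dot q^2+1/(8I)-\sqrt\kappa M$. After the Legendre transformation, the state of isospin $k$ has energy $\sqrt\kappa\,H_s$, where

$$
H_s=M+\frac s{2\Lambda},\qquad s=\frac{k^2-\frac14}{\kappa^2}. \tag{8}
$$

We study $e_s(Q)=\inf_{X_Q}H_s$ for all real $s$. This also covers the classical problem at fixed isospin, and any other operator ordering that changes only the number $\frac14$.

To bound $\Lambda$ we compute the charge with a weighted area form, as Harland did for the potential term [13]. Let $h$ be a polynomial on $[-1,1]$ with mean value $\bar h$, and let $\Omega$ be the area form of $S^2$. The form $(h(\phi_3)-\bar h)\Omega$ has zero integral over $S^2$, so it equals $d\beta$ for a smooth one-form $\beta$.

The vector field $c=\phi^*\beta$ lies in $L^2$ and satisfies $\operatorname{curl}c=(h-\bar h)B$. It also satisfies $c\cdot B=0$, because three-forms on $S^2$ vanish. In particular $hB$ is divergence free. Since $K(\operatorname{curl}c,b)=\int c\cdot b$ for divergence-free $b\in L^2\cap L^{3/2}$, we find

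$$
K(hB,hB)-\bar h^2K(B,B)=K\big(\operatorname{curl}c,(h+\bar h)B\big)=0.
$$

By uniform approximation this holds for every continuous $h$. Inequality (2) and Hölder's inequality now give

$$
32\pi^2(2\pi^2)^{1/3}\,\bar h^2|Q|\le\|hB\|_{3/2}^2\le\|B\|_2^2\,\|h(\phi_3)\|_6^2. \tag{9}
$$

The choice that controls the moment of inertia is $h=1-\phi_3$. Its mean is $1$, and by (3) its $L^6$ norm is bounded by $\|\nabla\phi_3\|_2$ alone. We obtain $\|B\|_2^2\|\nabla\phi_3\|_2^2\ge48\pi^4|Q|$, that is,

$$
\boxed{\,E_4D\ge\frac3{128}\,|Q|.\,} \tag{10}
$$

Two other choices give bounds of the known type [5,13,15]. For $h=1$, use $\|B\|_{3/2}^3\le\|B\|_1\|B\|_2^2$ and $|B|\le\frac12|\nabla\phi|^2$. For $h=(1-\phi_3^2)^{1/6}$, Jensen's inequality gives $\bar h^6\ge4/e^2>\frac12$. The results are

$$
E_4E_2\ge\frac14|Q|^{3/2},\qquad E_4^3E_0\ge\frac1{256}|Q|^3. \tag{11}
$$

Put $\omega_0^2=\min(\nu^2,2)$. From (1), (11) and $D\le E_2$ we get

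$$
M\ge|Q|^{3/4},\qquad\Lambda\ge\frac{|Q|^3}{128M^3},\qquad\frac{\omega_0^2}2\Lambda\le M. \tag{12}
$$

We can now decide when the quantum energy is bounded below. Define

$$
\gamma(Q)=\inf_{X_Q}E_4D,\qquad\kappa_c(Q)=\big(8\gamma(Q)\big)^{-1/2}.
$$

If $s<-2\gamma(Q)$, some $\phi\in X_Q$ has $E_4+s/(2D)<0$. As $\lambda\to0$,

$$
\lambda\,H_s\big(\phi(\cdot/\lambda)\big)\to E_4+\frac s{2D}<0,
$$

so $e_s(Q)=-\infty$. Conversely, suppose $s\ge-2\theta\gamma(Q)$ with $0\le\theta\le1$. Then $-s/(2\Lambda)\le\theta\gamma(Q)/D\le\theta E_4$, and therefore

$$
H_s\ge(1-\theta)M\quad\text{on }X_Q. \tag{13}
$$

Setting $k=0$ gives an exact criterion, valid for every $\mu\ge0$:

$$
\boxed{\,\text{the ground state energy in }X_Q\text{ is finite if and only if }\kappa\ge\kappa_c(Q).\,} \tag{14}
$$

When it is finite, (10) and (13) bound the relative mass correction by $\kappa_c^2/\kappa^2\le16/(3\kappa^2|Q|)$.

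Next we show that $\gamma(Q)/|Q|$ converges to its infimum. In particular, the power of $Q$ in (10) is optimal. Fix $\phi\in X_{Q_0}$ with $Q_0>0$. Place the origin at a common Lebesgue point of $\phi$ and of $\mathcal E=|\nabla\phi|^2+|B|^2$. Let $\phi^\delta=\phi\circ\Psi$, where

$$
\Psi(x)=\begin{cases}0,&|x|\le\delta,\\ 2(|x|-\delta)\,x/|x|,&\delta<|x|<2\delta,\\ x,&|x|\ge2\delta.\end{cases}
$$

On the shell, $\Psi$ has bounded derivative and its Jacobian is at least $|\Psi|^2/(2\delta^2)$. The shell therefore contributes to $E_2+E_4$ at most

$$
C\delta^2\int_{|x|<2\delta}\frac{\mathcal E}{|x|^2}=O(\delta^3).
$$

The trace on the inner sphere is the Lebesgue value $\phi(0)$, so $\phi^\delta\in X$. As $\delta\to0$, its integrals $E_4$, $D$ and $Q$ tend to those of $\phi$. By integrality its charge is $Q_0$ for small $\delta$.

For large $Q$ write $Q=l^2Q_0+r$ with $0\le r<(2l+1)Q_0$, and take $\delta=l^{-3/4}$. Multiply the phase of $\phi_1^\delta+i\phi_2^\delta$ by $l$. This multiplies $B$ by $l$ and leaves $D$ unchanged.

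If $r>0$, fill the ball $|x|<\delta$ with $\xi_r(x/\delta)$, rotated in the target to match the constant value there. The two charges add, because the vector potential of the outer field is a gradient in this ball. By (4), the resulting field of charge $Q$ has

$$
E_4\le l^2E_4(\phi^\delta)+O(l^{7/4}),\qquad D\le D(\phi^\delta)+O(l^{-1/4}).
$$

Thus $\limsup\gamma(Q)/|Q|\le\gamma(Q_0)/Q_0$ for every $Q_0$, which proves the claim. Combining it with (6) and (10), we arrive at

$$
\boxed{\,\lim_{|Q|\to\infty}|Q|^{1/2}\kappa_c(Q)=\sup_Q|Q|^{1/2}\kappa_c(Q)=\kappa_*,\qquad\frac5{\sqrt{24}}\le\kappa_c(1)\le\kappa_*\le\frac4{\sqrt3}.\,} \tag{15}
$$

In particular $\kappa_c(1)>1$. Hence **at $\kappa=1$ the minimization proposed in [10] has no solution for $Q=1$, $k=0$, whatever the value of $\mu$.** The energy is unbounded below even among axially symmetric fields, since the field in (6) is one of them. At the same coupling every sector with $|Q|\ge6$ has finite ground state energy, because $\kappa_c^2\le16/(3|Q|)<1$.

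## 4. Deformed Hopfions. Spectrum and existence

From now on $\mu>0$. Fix $\theta<1$ and first let $-2\theta\gamma(Q)\le s<0$. By (13), any field with $H_s\le m=m(Q)$ has $M\le m/(1-\theta)$. The second bound in (12) then gives a lower estimate for $e_s$. The third bound, applied along a classical minimizing sequence, gives an upper estimate. Together,

$$
\frac{\omega_0^2}{4m}\le\frac{e_s-m}s\le\frac{64m^3}{(1-\theta)^3|Q|^3}. \tag{16}
$$

For $s>0$, a classical minimizing sequence gives

$$
0\le e_s-m\le\frac{64m^3}{|Q|^3}\,s. \tag{17}
$$

If $s\ge|Q|^{3/2}$ there is a better test field. To the dilated field (4) add $\lceil\sqrt s\rceil$ disjoint copies of a fixed nonconstant, compactly supported field of charge zero. Then $M\le C\sqrt s$ and $\Lambda\ge c\sqrt s$, so $e_s\le C'\sqrt s$.

In the other direction, (12) gives $H_s-m\ge M-m+s\omega_0^2/(4M)$. Separating the cases $M\le m+\sqrt s$ and $M>m+\sqrt s$, we find

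$$
e_s-m\ge\frac{\omega_0^2}4\,\frac s{m+\sqrt s}. \tag{18}
$$

Recall that $|Q|^{3/4}\le m\le a|Q|^{3/4}$. For every $Q$ and every nonzero $s\ge-2\theta\gamma(Q)$, these estimates combine to

$$
\boxed{\,\frac{c}{|Q|^{3/4}+\sqrt{s_+}}\le\frac{e_s(Q)-m(Q)}s\le\frac{C}{|Q|^{3/4}+\sqrt{s_+}}.\,} \tag{19}
$$

Here $s_+=\max(s,0)$, and the positive constants $c,C$ depend only on $\nu$ and $\theta$. In particular, the ground state correction $\Delta M=\sqrt\kappa\,(e_s-m)$ is negative and has exact order $\kappa^{-3/2}|Q|^{-3/4}$. Its ratio to the classical mass has exact order $\kappa^{-2}|Q|^{-3/2}$.

The rigid body formula is recovered as a first-order term. Let $\Lambda_-$ and $\Lambda_+$ be the smallest and largest limits of $\Lambda$ along minimizing sequences of $M$ in $X_Q$. These sequences give $e_s\le m+s/(2\Lambda_\pm)$. Conversely, choose $\phi_s$ with $H_s(\phi_s)\le e_s+s^2$. By (13) and (17), $M(\phi_s)\to m$ as $s\to0$. Also $e_s-m\ge s/(2\Lambda(\phi_s))-s^2$. Hence

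$$
\lim_{s\to0^\pm}\frac{e_s-m}s=\frac1{2\Lambda_\pm}.
$$

So the correction of [10] is the leading term for $\kappa\to\infty$ at fixed $\nu$ and $Q$.

We turn to the existence of minimizers, and establish two statements.

**(I)** *There is $s_0(\nu)>0$ such that $e_s(\pm1)$ is attained whenever $-2\gamma(1)<s\le s_0$. In particular, the quantum ground state of unit charge exists for every $\kappa>\kappa_c(1)$. The same holds within the axially symmetric class of azimuthal winding $n$ and charge $n$, for $n=1,2$, with $\gamma$ and $e_s$ computed in that class.*

**(II)** *There are $\epsilon,C>0$, depending only on $\nu$, with the following property. For every integer $N\ge1$ and every $s\in[-\epsilon N,\epsilon N^{3/2}]$, the infimum $e_s(Q)$ is attained for some $Q\in[N/C,CN]$. In particular, for each $\kappa>0$ and each $k$, minimizers exist for infinitely many charges.*

Both rest on a splitting argument in the spirit of [6]. By (13), a minimizing sequence $\phi_j\in X_Q$ has bounded $M$. Passing to a subsequence, $M\to M_\infty$ and $\Lambda\to\Lambda_\infty\in(0,\infty)$. The functions $v_j=\phi_j-\phi_\infty$ are bounded in $H^1$, by (3) and the pointwise inequality $|v|^2\le2(1-\phi_3^2)+|v|^6$.

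We apply the profile decomposition in $H^1$ [18]. Along a subsequence, it provides at most countably many mutually diverging sequences of centres $x_j^i$ with the following properties. The translates $v_j(\cdot+x_j^i)$ converge weakly, to limits that we call $\psi_i-\phi_\infty$. The $L^4$ norm of $v_j$ outside the balls $|x-x_j^i|<R$, $i\le P$, tends to zero when $j$, $R$ and $P$ tend to infinity in this order.

The minors $\partial_a\phi_j\times\partial_b\phi_j$ are bounded in $L^2$. After translation they converge in distributions, because of their divergence form, while the fields converge almost everywhere. So $\psi_i\in X$, and the translates of $B_j$ and of $b_j=(1-\phi_{j,3})B_j$ converge weakly in $L^2$ to the corresponding fields of $\psi_i$.

We compute the charge from $K(b_j,b_j)=16\pi^2Q$, in three parts.

* Outside the balls $b_j$ is small in $L^{3/2}$, by Hölder's inequality and $(1-\phi_3)^6\le4|v|^4$.
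* Cross terms between different balls tend to zero, because the kernel of $K$ decays.
* On each ball $K$ is a compact form on $L^2$, so its value converges.

It follows that $Q=\sum_iQ(\psi_i)$.

For $0\le\omega\le\omega_0$ consider the pseudoenergy $F_\omega=M-\omega^2\Lambda/2$ of [11]. Its density is proportional to

$$
|\nabla\phi_1|^2+|\nabla\phi_2|^2+\big(1-\tfrac12\omega^2\big)|\nabla\phi_3|^2+\tfrac12|B|^2+(\nu^2-\omega^2)(\phi_1^2+\phi_2^2).
$$

All coefficients are nonnegative. Lower semicontinuity on the disjoint balls gives

$$
\sum_iF_\omega(\psi_i)\le M_\infty-\tfrac12\omega^2\Lambda_\infty,\qquad\sum_i\Lambda(\psi_i)\le\Lambda_\infty. \tag{20}
$$

By (12), only finitely many profiles have nonzero charge. We keep these and call their charges $Q_1,\dots,Q_p$.

Suppose that $s\le\omega^2\Lambda(\psi_1)^2$. Then $g(t)=\omega^2t/2+s/(2t)$ is nondecreasing for $t\ge\Lambda(\psi_1)$. We have $H_s=F_\omega+g(\Lambda)$ and $F_\omega\ge(1-\omega^2/\omega_0^2)M$. So (20) yields

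$$
e_s(Q)\ge H_s(\psi_1)+\Big(1-\frac{\omega^2}{\omega_0^2}\Big)\sum_{i\ge2}m(Q_i). \tag{21}
$$

*Proof of (I).* In the unrestricted case put $n=1$.

In an axial class, a profile whose centres move infinitely far from the axis is the vacuum, since arbitrarily many disjoint rotated copies of it would otherwise carry energy. The remaining centres may be put on the axis, so their profiles are axially symmetric.

Their charges are multiples of $n$. To see this, note that reflection in a meridian plane makes the poloidal and toroidal parts of $B$ have zero helicity separately. Thus $K(B,B)=2K(B_{\rm pol},B_{\rm tor})$. Replacing the winding $n$ by $1$ gives a field in $X$, with $B_{\rm pol}$ divided by $n$ and $B_{\rm tor}$ unchanged. Hence $Q_i/n$ is an integer.

Suppose that no profile has $|Q_i|=n$. Since $\sum Q_i=n$, one profile has $|Q_i|\ge3n$ and another has $|Q_i|\ge2n$. Let a bar denote the sum over the profiles. From (10), (11) and Hölder's inequality,

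$$
\begin{aligned}
\bar E_4\bar D&\ge\tfrac3{128}(\sqrt2+\sqrt3)^2\,n>0.23\,n,\\
\bar E_4\bar E_2&\ge\tfrac14(2^{3/4}+3^{3/4})^2\,n^{3/2}>3.9\,n^{3/2},\\
\bar E_4^3\bar E_0&\ge\tfrac1{256}(2^{3/4}+3^{3/4})^4\,n^3>0.96\,n^3 .
\end{aligned}
$$

Dilate the field (7) until $E_4=\frac34\bar E_4$. It then has $D<\bar D$, $E_2<\frac34\bar E_2$ and $E_0<\frac34\bar E_0$. By (20), it satisfies

$$
M\le\tfrac34M_\infty,\qquad\Lambda\le\Lambda_\infty.
$$

For $s\le0$ this gives $H_s<e_s$, which is impossible. For small $s>0$, estimate (17), taken in the class considered, gives $M_\infty<\frac43m$. The test field then has $M<m$, which is again impossible.

So we may assume $|Q_1|=n$. For small $s>0$, the bound $M(\psi_1)<\frac43m$ and (12) give a lower bound on $\Lambda(\psi_1)$ that is independent of $s$. Thus (21) applies with $\omega=\omega_0$ for all admissible $s\le s_0$, once $s_0$ is small. It gives $H_s(\psi_1)\le e_s$. Either $\psi_1$ or its reflection in $z$ is a minimizer. ∎

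*Proof of (II).* Put $\eta=(4a)^{-12}$ and $w(q)=\min(|q|,N)^{7/8}$. By (10), (16) and (17), we can choose $\epsilon$ so small that

$$
s\ge-\gamma(q),\qquad|e_s(q)-m(q)|\le0.01\,m(q)\qquad\text{for all }|q|\ge\eta N. \tag{22}
$$

Let $Q$ minimize $e_s(q)/w(q)$ over the integers $q\ge\eta N$, and call the minimum $t$. It exists because $e_s(q)\to\infty$. Taking $q=N$ shows that $t\le2aN^{-1/8}$. The inequality $\frac12Q^{3/4}\le t\,w(Q)$ then gives

$$
(4a)^{-8}N\le Q\le(4a)^{4/3}N.
$$

Moreover,

$$
m(q)\ge0.99\,t\,w(q)\qquad\text{for all }q\ne0. \tag{23}
$$

For $|q|\ge\eta N$ this follows from (22). For smaller $|q|$ it follows from $t\,w(q)\le2a\eta^{1/8}|q|^{3/4}\le m(q)$.

Split a minimizing sequence of charge $Q$, and order the profiles so that $|Q_1|$ is largest. By (12), (20) and (13) with $\theta=\frac12$,

$$
\sum|Q_i|^{3/4}\le M_\infty\le4aQ^{3/4}.
$$

Hence $Q\le\sum|Q_i|\le4aQ^{3/4}|Q_1|^{1/4}$, which gives $|Q_1|\ge\eta N$. Now (12) implies $\Lambda(\psi_1)\ge cN^{3/4}$, with $c$ depending only on $a$. After decreasing $\epsilon$, we may use (21) with $\omega=\omega_0/10$. Since $H_s(\psi_1)\ge t\,w(Q_1)$, inequalities (21) and (23) give

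$$
w(Q)\ge w(Q_1)+0.98\sum_{i\ge2}w(Q_i).
$$

Suppose $p\ge2$. Then the numbers $x_i=|Q_i|/\min(Q,N)$ are all less than one, and they satisfy

$$
\sum_ix_i\ge1\ge x_1^{7/8}+0.98\sum_{i\ge2}x_i^{7/8}. \tag{24}
$$

For $i\ge2$ we have $x_i\le x_1$, so (24) forces $x_i\le1/1.98<0.98^8$. Thus $0.98\,x_i^{7/8}>x_i$. The right side of (24) then exceeds its left side, a contradiction.

Therefore $p=1$ and $Q_1=Q$. By (21), $\psi_1$ is a minimizer. ∎

Small smooth local rotations of $\phi$ preserve $X_Q$. An unrestricted minimizer is therefore a weak solution of

$$
\delta M=\frac{s}{2\Lambda^2}\,\delta\Lambda.
$$

For $s>0$ this is the equation of an isospinning Hopfion with frequency $\sqrt s/\Lambda$ [11]. For the ground state it is the same equation at imaginary frequency.

## Conclusion

We have extended the canonical quantization of the isorotational mode from two rigid axially symmetric Hopfions to deformable fields of arbitrary charge. The new topological input is inequality (10), whose power of $Q$ is optimal. It gives an exact criterion for collapse, with a critical coupling that falls off as $|Q|^{-1/2}$. At $\kappa=1$ the finite rigid body correction for $Q=1$ does not survive global minimization. Above the critical coupling the correction in the massive model has exact order $|Q|^{-3/4}$, so at fixed coupling it is relatively large only at low charge.

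These results concern the collective coordinate Hamiltonian (8), which omits spatial rotations and field fluctuations. Our estimates do not determine the value of $\kappa_*$, nor do they decide the sectors $2\le|Q|\le5$ at $\kappa=1$. It also remains open whether local minima survive below $\kappa_c$, and whether the minimum is attained in every sector above it.
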